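\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Om}{\Omega_n}
\newcommand{\E}{\mathbb E}
\newcommand{\elln}{\ell_2^n}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the endpoint fractional Riesz estimate]
{A Short Proof of the Endpoint Fractional Riesz Estimate on the Hamming Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<2$, and let $\nabla$ and $\Delta$ be the discrete gradient and
Laplacian on $\Om=\{-1,1\}^n$. We give a short proof of the dimension-free
inequality
\[
\|\nabla f\|_{L_p(\Om;\elln)}\lesssim\frac1{p-1}\,\|\Delta^{1/p}f\|_p,
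\qquad f:\Om\to\mathbb C.
\]
The estimate is due to Xu and Zhang and, independently, to Jiao, Luo, Zanin
and Zhou, who obtained a constant of order $(p-1)^{-2}$. Both of their proofs
go through BMO spaces. Ours needs only the heat semigroup, H\"older's
inequality and the Riesz--Thorin theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The study of dimension-free bounds for Riesz transforms on the Hamming cube
began with Lust-Piquard \cite{LP}. Her inequalities are a main tool in Naor's
work \cite{Naor} on metric $X_p$ inequalities.

Give $\Om=\{-1,1\}^n$ the uniform probability measure, and let $x^{(j)}$ be
the neighbor of $x\in\Om$ in direction $j$. For $f:\Om\to\mathbb C$, put
\[
D_jf(x)=\frac{f(x)-f(x^{(j)})}2,\qquad
\nabla f=(D_1f,\ldots,D_nf),\qquad
\Delta f=\sum_{j=1}^nD_jf.
\]
By \cite{LP}, the norms $\|\nabla f\|_{L_p(\Om;\elln)}$ and
$\|\Delta^{1/2}f\|_p$ are comparable, uniformly in $n$, when $2\le p<\infty$.
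An example of Lamberton shows that this is false for $1<p<2$. In that range a
dimension-free bound of the gradient by $\|\Delta^\beta f\|_p$ requires
$\beta\ge1/p$, as observed by Naor and Schechtman \cite[Lemma~5.5]{BELP}.
Naor proved that every $\beta>1/p$ is admissible. A proof was published by
Eskenazis and Ivanisvili \cite[Proposition~43]{EI}, and another by Ivanisvili
and Volberg \cite{IV}. The case $\beta=1/p$ was left open in
\cite[Remark~45]{EI}.

This case has recently been settled twice. Xu and Zhang \cite{XZ} combine the
noncommutative semigroup BMO theory of Junge and Mei \cite{JM}, Stein's
interpolation theorem and an inequality from \cite{IV}. Jiao, Luo, Zanin and
Zhou \cite{JLZZ} represent the dual operator by means of two systems of
exponential clocks, and interpolate between $L_2$ and dyadic product BMO. They
show that the best constant is at most of order $(p-1)^{-2}$ and at least of
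order $(p-1)^{-1/2}$.

\medskip

We give an elementary proof of their theorem, which also lowers the constant.

\begin{theorem}\label{thm:endpoint}
Let $1<p<2$ and $n\ge1$. Then every $f:\Om\to\mathbb C$ satisfies
\[
\|\nabla f\|_{L_p(\Om;\elln)}\le\frac{192}{p-1}\,\|\Delta^{1/p}f\|_p.
\]
\end{theorem}

The proof is closest to that of \cite[Proposition~43]{EI}. There one writes
$\Delta^{-\beta}$ as a multiple of $\int_0^\infty t^{\beta-1}P_t\,dt$, where
$P_t=e^{-t\Delta}$, and uses the bound $\|\nabla P_th\|_p\le C_pt^{-1/p}\|h\|_p$.
At $\beta=1/p$ the resulting integral diverges logarithmically. We make two
changes. First, we show that $t\mapsto\|\nabla P_th\|_p$ belongs to $L_p(dt)$,
and not merely to weak $L_p$. Second, we insert a factor $P_t-P_{2t}$ in the
integral and move it onto a test function $G$. With $1/p+1/q=1$, this gives
\[
c_p\langle\nabla\Delta^{-1/p}h,G\rangle
=\int_0^\infty\big\langle\nabla P_th,\ t^{-1/q}(P_t-P_{2t})G\big\rangle\,dt
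\]
for a constant $c_p>0$. The second entry is in $L_q$ of space and time, so
H\"older's inequality finishes the argument.

The methods behind the two estimates are classical. Controlling the gradient
by the decay of $\|P_th\|_p^p$ is an idea of Stein \cite{Stein}, adapted to
graphs and jump processes in \cite{Dungey,CCH,LW}. The bound for $P_t-P_{2t}$
is of Littlewood--Paley type, and Hyt\"onen and Naor \cite{HN} proved such
bounds for general symmetric diffusion semigroups and uniformly convex
targets. We prove both estimates in full. What is new here is the way they are
combined to reach the endpoint.

Section~\ref{sec:preliminaries} fixes notation and recalls the Riesz--Thorin
theorem. Section~\ref{sec:semigroup} contains the two semigroup estimates, and
Theorem~\ref{thm:endpoint} is deduced in Section~\ref{sec:proof}. We write
$A\lesssim B$ when $A/B$ is bounded by an absolute constant.

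\section{Preliminaries}\label{sec:preliminaries}

\subsection{Hamming cube}

Let $\E$ be the average over $\Om$, and let $H$ be $\mathbb C$ or the complex
Hilbert space $\elln$, with norm $|\cdot|$. For $F,G:\Om\to H$ we write
$\|F\|_r$ for the norm of $F$ in $L_r(\Om;H)$, and
$\langle F,G\rangle=\E\langle F(x),G(x)\rangle_H$. Operators on scalar
functions act on $\elln$-valued functions coordinate by coordinate.

The Walsh functions $w_A(x)=\prod_{j\in A}x_j$, $A\subseteq\{1,\ldots,n\}$,
are an orthonormal basis of $L_2(\Om)$. We have $D_jw_A=w_A$ if $j\in A$, and
$D_jw_A=0$ otherwise. Hence the $D_j$ are commuting orthogonal projections,
$\Delta w_A=|A|w_A$, and for real-valued $u,v$,
\begin{equation}\label{eq:parts}
\E[v\,\Delta u]=\E\sum_{j=1}^nD_jv\,D_ju.
\end{equation}
For $\beta\in\mathbb R$, the operator $\Delta^\beta$ is defined by
$\Delta^\beta w_\varnothing=0$ and $\Delta^\beta w_A=|A|^\beta w_A$ for
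$A\neq\varnothing$. It maps real-valued functions to real-valued functions of
mean zero.

\subsection{Heat semigroup}

The operators $P_t=e^{-t\Delta}$, $t\ge0$, are self-adjoint and satisfy
$P_tw_A=e^{-t|A|}w_A$. They factor as $P_t=\prod_je^{-tD_j}$, where
\[
e^{-tD_j}F(x)=\frac{1+e^{-t}}2F(x)+\frac{1-e^{-t}}2F(x^{(j)}).
\]
Each factor is an average of two isometries. Therefore $P_t$ is a contraction
on $L_r(\Om;H)$ for $1\le r\le\infty$.

\subsection{Complex interpolation}

The only result we quote is the Riesz--Thorin theorem for vector-valued
functions; see \cite[Theorem~2.2.1]{HNVW}.

\begin{theorem}\label{thm:RT}
Let $Y$ be a $\sigma$-finite measure space and $1\le r_0,r_1\le\infty$. Let
$S$ be a linear operator that maps $L_{r_i}(\Om;H)$ to $L_{r_i}(Y;H)$ with
norm at most $M_i$, for $i=0,1$. If $0<\theta<1$ and
$1/r=(1-\theta)/r_0+\theta/r_1$, then $S$ maps $L_r(\Om;H)$ to $L_r(Y;H)$ with
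norm at most $M_0^{1-\theta}M_1^\theta$.
\end{theorem}

\section{Semigroup estimates on the Hamming cube}\label{sec:semigroup}

From now on $1<p<2$ and $q=p/(p-1)$.

\subsection{The gradient along the heat flow}

Put $\varphi(s)=|s|^{p-1}\sgn s$ for $s\in\mathbb R$, so that $p\varphi$ is
the derivative of $|s|^p$.

\begin{lemma}\label{lem:pointwise}
Every $u:\Om\to\mathbb R$ satisfies
\[
\|\nabla u\|_p^p\le\|u\|_p^p+\frac3{p-1}\,\E[\varphi(u)\Delta u].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:parts}, it is enough to show that at each $x\in\Om$,
\begin{equation}\label{eq:pointwise}
|\nabla u|^p\le|u|^p+\frac3{p-1}\sum_{j=1}^nD_j(\varphi(u))\,D_ju.
\end{equation}
Let $m=|\nabla u(x)|$. Since $\varphi$ is increasing, every term of the sum is
nonnegative, so \eqref{eq:pointwise} holds if $m\le|u(x)|$.

Suppose that $m>|u(x)|$. As $u(x^{(j)})=u(x)-2D_ju(x)$, the values of $u$ at
$x$ and at all its neighbors lie in $[-3m,3m]$. The function $\varphi$ is
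absolutely continuous on this interval, and for $0<|s|\le3m$,
\[
\varphi'(s)=(p-1)|s|^{p-2}\ge(p-1)(3m)^{p-2}\ge\frac{p-1}3\,m^{p-2}.
\]
Consequently, at the point $x$,
\[
\sum_{j=1}^nD_j(\varphi(u))\,D_ju
\ge\frac{p-1}3\,m^{p-2}\sum_{j=1}^n|D_ju|^2=\frac{p-1}3\,m^p,
\]
and \eqref{eq:pointwise} follows.
\end{proof}

\begin{lemma}\label{lem:gradient}
If $h:\Om\to\mathbb R$ has mean zero, then
\[
\int_0^\infty\|\nabla P_th\|_p^p\,dt\le\frac4{p-1}\,\|h\|_p^p.
\]
\end{lemma}

\begin{proof}
Let $u_t=P_th$. Then
$\frac d{dt}\|u_t\|_p^p=-p\,\E[\varphi(u_t)\Delta u_t]$ and $u_t\to0$ as
$t\to\infty$. Integrating Lemma~\ref{lem:pointwise} in time gives
\[
\int_0^\infty\|\nabla u_t\|_p^p\,dt
\le\int_0^\infty\|u_t\|_p^p\,dt+\frac3{p(p-1)}\,\|h\|_p^p.
\]
The operator $P_t-\E$ has norm at most $2$ on $L_1(\Om)$ and at most $e^{-t}$
on $L_2(\Om)$. Since $u_t=(P_t-\E)h$, Theorem~\ref{thm:RT} with $\theta=2/q$
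yields
\[
\|u_t\|_p^p\le2^{2-p}e^{-2(p-1)t}\|h\|_p^p.
\]
Thus $\int_0^\infty\|u_t\|_p^p\,dt\le(p-1)^{-1}\|h\|_p^p$, which proves the
lemma.
\end{proof}

\subsection{A Littlewood--Paley inequality}

The second estimate concerns the test function. We use the standard
interpolation between $L_2$ and $L_\infty$; compare \cite{HN}, where
inequalities of this form are obtained from martingales.

\begin{lemma}\label{lem:LP}
Every $G:\Om\to\elln$ satisfies
\[
\left(\int_0^\infty\|(P_t-P_{2t})G\|_q^q\,\frac{dt}t\right)^{1/q}\le2\|G\|_q.
\]
\end{lemma}

\begin{proof}
Let $Y=\Om\times(0,\infty)$, with the measure $dt/t$ on the second factor, and
set $SG(x,t)=(P_t-P_{2t})G(x)$. By contractivity of the semigroup,
$S:L_\infty(\Om;\elln)\to L_\infty(Y;\elln)$ has norm at most $2$. Next,
write $G=\sum_A\widehat G(A)w_A$. Parseval's identity and the substitution
$s=t|A|$ give
\[
\|SG\|_{L_2(Y;\elln)}^2
=\sum_{A\ne\varnothing}|\widehat G(A)|^2
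\int_0^\infty(e^{-s}-e^{-2s})^2\,\frac{ds}s\le\frac14\|G\|_2^2,
\]
because $0\le e^{-s}-e^{-2s}\le se^{-s}$. Since $2<q<\infty$, the claim
follows from Theorem~\ref{thm:RT}.
\end{proof}

\section{Proof of Theorem~\ref{thm:endpoint}}\label{sec:proof}

We first bound the operator $\nabla\Delta^{-1/p}$, using a reproducing formula
of Calder\'on type.

\begin{proposition}\label{prop:riesz}
If $h:\Om\to\mathbb R$ has mean zero, then
\[
\|\nabla\Delta^{-1/p}h\|_p\le\frac{96}{p-1}\,\|h\|_p.
\]
\end{proposition}

\begin{proof}
Since $-1/q=1/p-1$, for every $\lambda>0$ we have
\[
\int_0^\infty(e^{-2t\lambda}-e^{-3t\lambda})\,t^{-1/q}\,dt=c_p\lambda^{-1/p},
\qquad c_p=\Gamma(1/p)\big(2^{-1/p}-3^{-1/p}\big).
\]
Here $\Gamma(1/p)\ge1$, so $c_p\ge\frac12\big(1-\sqrt{2/3}\big)>\frac1{12}$.
Now
$(P_t-P_{2t})\nabla P_tw_A=(e^{-2t|A|}-e^{-3t|A|})\nabla w_A$, and expanding
$h$ in the Walsh basis gives
\[
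c_p\nabla\Delta^{-1/p}h=\int_0^\infty(P_t-P_{2t})\nabla P_th\;t^{-1/q}\,dt.
\]
Pair this identity with a function $G:\Om\to\elln$. By the self-adjointness of
$P_t-P_{2t}$ and H\"older's inequality in $(x,t)$,
\begin{align*}
c_p\big|\langle\nabla\Delta^{-1/p}h,G\rangle\big|
&=\left|\int_0^\infty
\big\langle\nabla P_th,(P_t-P_{2t})G\big\rangle\,t^{-1/q}\,dt\right|\\
&\le\left(\int_0^\infty\|\nabla P_th\|_p^p\,dt\right)^{1/p}
\left(\int_0^\infty\|(P_t-P_{2t})G\|_q^q\,\frac{dt}t\right)^{1/q}.
\end{align*}
By Lemmas~\ref{lem:gradient} and~\ref{lem:LP}, the last product is at most
\[
2\left(\frac4{p-1}\right)^{1/p}\|h\|_p\|G\|_q\le\frac8{p-1}\,\|h\|_p\|G\|_q.
\]
Take the supremum over $\|G\|_q\le1$ and divide by $c_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Let $h=\Delta^{1/p}f$. Then $h$ has mean zero and
$\nabla f=\nabla\Delta^{-1/p}h$. Applying Proposition~\ref{prop:riesz} to the
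real and imaginary parts of $h$, we obtain
\[
\|\nabla f\|_p
\le\frac{96}{p-1}\big(\|\operatorname{Re}h\|_p+\|\operatorname{Im}h\|_p\big)
\le\frac{192}{p-1}\,\|\Delta^{1/p}f\|_p.\qedhere
\]
\end{proof}

\medskip

\noindent{\bf AI Statement.} This paper, including its proofs, was written by
an AI system.

\end{document}
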